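\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,cite}
\usepackage[hidelinks]{hyperref}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness for the NPD system]{Non-uniqueness for the Nernst-Planck-Darcy System with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the Nernst-Planck-Darcy (NPD) system, which describes ions moving through a fluid-saturated porous medium, in dimension $d\ge2$ and without external forces. We exhibit nonnegative, compactly supported initial concentrations, arbitrarily small in $L^1\cap L^p$ for any given $p<d$, that generate a continuum of global solutions. All these solutions are continuous in time with values in $L^1\cap L^p$, are smooth for positive times, and satisfy the energy equality. Taking $p=d/2$ gives a negative answer to a uniqueness question of Abdo and Ghazale. The threshold $d$ is optimal, since uniqueness holds in $L^1\cap L^p$ for every $p>d$. The diffusivities are arbitrary, and two species of opposite sign suffice. The proof rests on an electroconvective instability of a spherically symmetric charge cloud.
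\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

The subject of this paper is the Nernst-Planck-Darcy (NPD) system, a model for an electrolyte flowing through a porous medium. In $\R^d$, $d\ge2$, it reads
\begin{align}
&\partial_tc_j+\div(c_ju)=D_j\div(\nabla c_j+z_jc_j\nabla\Phi),\quad j=1,\dots,N,\label{e1.1}\\
&u+\nabla\pi=-\rho\nabla\Phi,\qquad \div u=0,\label{e1.2}\\
&-\Delta\Phi=\rho:=\sum_{j=1}^Nz_jc_j,\label{e1.3}
\end{align}
and we prescribe the initial condition
\begin{equation}\label{e1.4}
c_j(0,x)=c_j^0(x),\quad j=1,\dots,N.
\end{equation}
Here $c_j$ is the concentration of the $j$-th species, and the constants $D_j>0$ and $z_j\in\R$ are its diffusivity and its valence. The functions $\rho$ and $\Phi$ are the charge density and the electric potential, while $u$ and $\pi$ are the velocity and the pressure of the fluid.

According to \eqref{e1.1}, the ions diffuse, migrate in the electric field $E=-\nabla\Phi$, and are carried by the fluid. The fluid has no inertia and responds to the Coulomb force through Darcy's law \eqref{e1.2}. With decay at infinity, \eqref{e1.2} and \eqref{e1.3} amount to
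\begin{equation}\label{e1.5}
E=\cE\rho:=\frac{1}{|\mathbb{S}^{d-1}|}\frac{x}{|x|^d}*\rho,\qquad u=\PP(\rho E),
\end{equation}
where $\PP$ is the Leray projector. Thus the convective term in \eqref{e1.1} is cubic in the concentrations. For the Nernst-Planck equations without fluid, or coupled with the Navier-Stokes equations, see \cite{BFPR,CI}.

The earlier work on the NPD system concerns well-posedness. Herz and Knabner \cite{HK1,HK2} constructed global weak solutions for two species in dimensions two and three, and for several species in dimension two. Ignatova and Shu \cite{IS} obtained unique global smooth periodic solutions for two species with opposite valences and equal diffusivities. Abdo and Nikoli\'c \cite{AN} extended this to any number of species sharing the same $D_j$ and the same $|z_j|$. Gevrey regularity was studied by Abdo, Lee and Wang \cite{ALW}, and the large-time behavior in $\R^3$ by Abdo, Germany, Hamdan and Kontar \cite{AGHK}. Uniqueness criteria of Prodi-Serrin type for Nernst-Planck fluid systems are due to Hu, Lin and Peng \cite{HLP}.

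The work closest to ours is that of Abdo and Ghazale \cite{AG}, who allow arbitrary $N$, $D_j$ and $z_j$ in $\R^d$, $d\ge3$. They prove global existence for nonnegative, integrable data of zero total charge that are small in $L^{d/2}$. They also prove uniqueness if the data belong to $L^{p}$, with $p>d$ for $d=3,4$, and with $p=2d-1$ for $d\ge5$. They pose as an open problem whether uniqueness holds in $L^{d/2}$ itself. Our purpose is to show that it does not, and to identify the exponent at which uniqueness is lost.

\subsection{Main results}

We write $c=(c_1,\dots,c_N)$ and $z\cdot c=\sum_jz_jc_j$. All function spaces are taken over $\R^d$ unless otherwise indicated, and $\|\cdot\|_p$ is the norm of $L^p$. Given $0<T\le\infty$, we call $c$ a \emph{solution} of \eqref{e1.1}--\eqref{e1.4} on $[0,T)$ if
\begin{itemize}
\item $c\in C([0,T);L^1)$ and $c(0)=c^0$;
\item $c\in L^\infty_{\rm loc}((0,T);L^p)$ for some $p>d$;
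\item with $E$ and $u$ given by \eqref{e1.5}, equation \eqref{e1.1} holds in $\mathcal D'((0,T)\times\R^d)$.
\end{itemize}
We will see in Lemma~\ref{L2.1} that every solution is smooth for $t>0$, conserves the mass of each species, and is nonnegative if $c^0$ is. The free energy of a nonnegative solution is
\[
\mathcal F(t):=\int_{\R^d}\Big(\sum_{j=1}^Nc_j\ln c_j+\frac12|E|^2\Big)dx,
\]
and the associated energy equality is
\begin{equation}\label{e1.6}
\mathcal F(t)+\int_0^t\int_{\R^d}\Big(|u|^2+\sum_{j=1}^ND_j\big|2\nabla\sqrt{c_j}-z_j\sqrt{c_j}\,E\big|^2\Big)dx\,ds=\mathcal F(0).
\end{equation}

Suppose that both signs of charge are present, say $z_1z_2<0$. For $A,\ve>0$ we consider the data
\begin{equation}\label{e1.7}
c_1^0=\frac{A}{|x|}\mathbf 1_{\{|x|<\ve\}},\qquad
c_2^0=\frac{d}{d-1}\frac{|z_1|}{|z_2|}\frac A\ve\,\mathbf 1_{\{|x|<\ve\}},\qquad c_j^0=0\quad(j\ge3).
\end{equation}
They satisfy
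\begin{equation}\label{e1.8}
\int_{\R^d} z\cdot c^0\,dx=0,\qquad \|c^0\|_p=C_pA\,\ve^{\frac dp-1}\quad\text{for }1\le p<d.
\end{equation}
Our main result is the following.

\begin{theorem}[Non-uniqueness]\label{T1.1}
Let $d\ge2$, $N\ge2$ and $z_1z_2<0$, and let the diffusivities $D_j>0$ be arbitrary. There are $A>0$ and $\ve_0>0$ such that, for every $0<\ve\le\ve_0$, problem \eqref{e1.1}--\eqref{e1.4} with the data \eqref{e1.7} has a family $\{c^\alpha\}_{\alpha\in[-1,1]}$ of nonnegative solutions on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item Each $c^\alpha$ is smooth for $t>0$ and belongs to $C([0,\infty);L^p)$ for all $1\le p<d$.
\item Each $c^\alpha$ has finite free energy and satisfies \eqref{e1.6} for all $t\ge0$.
\item If $\alpha\ne\alpha'$, then $c^\alpha$ and $c^{\alpha'}$ do not coincide on any interval $(0,t_0)$.
\item The solution with $\alpha=0$ is radial and its velocity is zero. If $\alpha\neq0$, the velocity does not vanish identically on any interval $(0,t_0)$.
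\end{enumerate}
\end{theorem}

Since $A$ does not depend on $\ve$, formula \eqref{e1.8} shows that the data can be made arbitrarily small in $L^1\cap L^{d/2}$. This answers the question of \cite{AG}. The theorem applies in particular to the simplest electrolyte, with $N=2$, $z_1=-z_2$ and $D_1=D_2$.

Our second result shows that the threshold $d$ cannot be raised. Its proof is a standard contraction argument. For $d\ge5$ it improves the exponent $2d-1$ of \cite{AG}.

\begin{theorem}[Uniqueness above the threshold]\label{T1.2}
Let $2\le d<p<\infty$, and let $N$, $D_j$ and $z_j$ be arbitrary. For every $c^0\in L^1\cap L^p$ there is a solution $c\in C([0,T];L^1\cap L^p)$, where $T>0$ depends on the data only through an upper bound for $\|c^0\|_{L^1\cap L^p}$. On any interval $[0,T)$ there is at most one solution with data $c^0$ that belongs to $L^\infty(0,T;L^p)$.
\end{theorem}

\begin{remark}
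Smoothing the data does not select one of the solutions in Theorem~\ref{T1.1}. Indeed, by Theorem~\ref{T1.2}, $c^\alpha(\cdot+s)$ is the only solution with the smooth data $c^\alpha(s)$ that is locally bounded in $L^{4d}$ up to the initial time. As $s\to0$, these data converge to $c^0$ and the solutions converge to $c^\alpha$, in $L^p$ for every $p<d$. Hence the solution map has no continuous extension from smooth data to small data in $L^1\cap L^{d/2}$.
\end{remark}

\begin{remark}
The data \eqref{e1.7} belong to the weak space $L^{d,\infty}$. We do not decide uniqueness at the endpoint $L^d$. Nor do we address the other problem raised in \cite{AG}, namely the removal of the smallness condition for global existence.
\end{remark}

\subsection{Difficulties and strategy of proofs}

The space $L^{d/2}$ is invariant under the scaling $c\mapsto\lambda^2c(\lambda^2t,\lambda x)$, which balances diffusion and electromigration. Darcy's law does not respect this scaling. The one that balances diffusion and convection is $c\mapsto\lambda c(\lambda^2t,\lambda x)$. It leaves $|x|^{-1}$ invariant and turns electromigration into a lower order term. This explains the choice \eqref{e1.7}.

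We follow the scenario proposed by Jia and \v{S}ver\'ak \cite{JS}: if a self-similar solution is unstable in similarity variables, then the trajectories on its unstable manifold share the same initial data. Vishik \cite{V} for the Euler equations, and Albritton, Bru\'e and Colombo \cite{ABC} for the Navier-Stokes equations, obtained non-uniqueness in this way with the help of an external force. The difficulty for us is to find an unstable solution of the unforced system.

The symmetry of the Coulomb force provides one. For radial concentrations $\rho E$ is a gradient, so the fluid remains at rest however large $A$ is, and the singular part of the cloud spreads, to leading order, by the heat equation. The linearization around it has the form $L_1+z_1^2A^2K$, where $L_1$ generates the heat flow in similarity variables and $K$ describes convection. The electric force pushes the dense inner layers outward against lighter ones, as in the classical instability of space-charge-limited currents \cite{SW}.

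The operator $K$ is nonlocal and of order zero. We show, however, that it is compact on the functions whose angular part is a fixed spherical harmonic, and that it has a positive eigenvalue there, which we find through an auxiliary self-adjoint operator. As in \cite{ABC}, this eigenvalue survives the addition of diffusion when the amplitude is large. A last difficulty is that the self-similar electric field does not decay at infinity, so that truncating the data perturbs it by an amount which is not small in $L^\infty$. We handle this error with a weighted estimate for $\PP$.

\subsection{Organization of the paper}
In Section~\ref{S2} we prove Theorem~\ref{T1.2}, a continuation criterion, and the energy equality. In Section~\ref{S3} we construct the radial solution and derive the equation for its perturbations. Section~\ref{S4} establishes the linear instability, and Section~\ref{S5} completes the proof of Theorem~\ref{T1.1}.

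\section{Subcritical Theory and Energy Equation}\label{S2}

Equation \eqref{e1.1} can be written as
\begin{equation}\label{e2.1}
\partial_tc_j=D_j\Delta c_j-\div J_j(c),\qquad J_j(c):=c_j(u+D_jz_jE).
\end{equation}
We will use the boundedness of $\PP$ on $L^q$ for $1<q<\infty$, together with the elementary estimates
\begin{align}
\|e^{t\Delta}\div G\|_q&\le Ct^{-\frac12-\frac d2(\frac1p-\frac1q)}\|G\|_p, &&1\le p\le q\le\infty,\label{e2.2}\\
\|\cE f\|_\infty&\le C\|f\|_{L^q\cap L^p}, &&1\le q<d<p.\label{e2.3}
\end{align}

\subsection{Local well-posedness and continuation}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $Y=L^1\cap L^p$, and note that $p>2$. By \eqref{e2.3}, the map $(f,\tilde f)\mapsto\PP(f\cE\tilde f)$ is bounded from $Y\times Y$ into $L^2\cap L^p$. Therefore, whenever $\|c\|_Y,\|\tilde c\|_Y\le M$,
\[
\|J(c)-J(\tilde c)\|_{L^1\cap L^{p/2}}\le C(M+M^2)\|c-\tilde c\|_Y.
\]
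By \eqref{e2.2}, for $t\le1$ the operator $e^{tD_j\Delta}\div$ maps $L^1\cap L^{p/2}$ into $Y$ with norm at most $Ct^{-\frac12-\frac d{2p}}$. This is integrable near $t=0$ because $p>d$. Hence the right-hand side of
\begin{equation}\label{e2.4}
c_j(t)=e^{tD_j\Delta}c_j^0-\int_0^te^{(t-s)D_j\Delta}\div J_j(c(s))\,ds
\end{equation}
is a contraction on a ball of $C([0,T];Y)$ for small $T$, which gives existence. By uniqueness for the heat equation, every solution in $L^\infty(0,T;L^p)$ satisfies \eqref{e2.4}. The same estimates, applied on successive short intervals, then give uniqueness.
\end{proof}

\begin{lemma}\label{L2.1}
Every solution belongs to $C^\infty((0,T);W^{k,q})$ for all $k\ge0$ and $1<q<\infty$. The integrals $\int c_j\,dx$ are constant in time, and $c\ge0$ if $c^0\ge0$.
\end{lemma}

\begin{proof}
We use \eqref{e2.4} starting from positive times, so all bounds below are local in $(0,T)$. If $c$ is bounded in $L^1\cap L^p$ with $p>d$, then \eqref{e2.2} bounds it in $L^q$ for every finite $q\ge p$ with $\frac1q>\frac2p-\frac1d$. After finitely many steps, $c$ is bounded in every $L^q$, $q<\infty$.

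Suppose now that $c$ is bounded in the Bessel potential space $H^{s,q}$ for some $s\ge0$ and all $1<q<\infty$. Then $E$ is bounded in $H^{s,q}$ for all $2<q<\infty$. The product estimate $\|f\tilde f\|_{H^{s,q}}\le C\|f\|_{H^{s,2q}}\|\tilde f\|_{H^{s,2q}}$ shows that $u$, and then $J(c)$, are bounded in $H^{s,q}$ for all $1<q<\infty$. By \eqref{e2.4}, $c$ is bounded in $H^{s+1/2,q}$. Induction gives the regularity in $x$, and the regularity in $t$ follows from \eqref{e2.1}.

In particular, the drift $b_j=u+D_jz_jE$ is smooth and bounded for positive times. By Kato's inequality, the negative part of $c_j$ satisfies $\partial_tc_j^-\le D_j\Delta c_j^--\div(b_jc_j^-)$. We test this inequality and \eqref{e2.1} with a cutoff $\chi(x/R)$ and let $R\to\infty$. It follows that $\|c_j^-(t)\|_1$ is nonincreasing and $\int c_j(t)\,dx$ is constant for $t>0$. Continuity in $L^1$ extends both facts to $t=0$.
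\end{proof}

Let $m=1$ if $d=2$, and $m=\max\{2,d/2\}$ if $d\ge3$. Then $d/2\le m<d$.

\begin{lemma}\label{L2.2}
There is $\delta_0>0$, depending only on $d$, $N$, $D_j$ and $z_j$, with the following property. A nonnegative solution with $\|c(t_0)\|_{L^1\cap L^m}\le\delta_0$ at some $t_0\in(0,T)$ extends to a solution on $[0,\infty)$.
\end{lemma}

\begin{proof}
We use the $L^q$ estimate of \cite{AG}. For $q\ge2$ and $t>0$, since $\div u=0$,
\[
\frac d{dt}\int c_j^q\,dx+\frac{4(q-1)}qD_j\int|\nabla c_j^{q/2}|^2dx=-(q-1)D_jz_j\int c_j^q\rho\,dx\le C_q\sum_{i=1}^N\int c_i^{q+1}dx.
\]
Moreover, $\int f^{q+1}dx\le C_q\|f\|_{d/2}\|\nabla f^{q/2}\|_2^2$ for $f\ge0$. For $d\ge3$ this follows from the H\"older and Sobolev inequalities. For $d=2$ it follows from $\|f^{(q+1)/2}\|_2\le C\|\nabla f^{(q+1)/2}\|_1$.

Thus there is $\delta_1>0$ such that, as long as $\|c\|_{d/2}\le\delta_1$, the quantity $\sum_j\|c_j\|_q^q$ is nonincreasing for $q=4d$ and, if $d\ge3$, for $q=m$. The masses are conserved and $\|c\|_{d/2}\le\|c\|_{L^1\cap L^m}$. Hence, if $\delta_0$ is small, a continuity argument gives $\|c(t)\|_{d/2}\le\delta_1$ for all $t\ge t_0$ in the interval of existence. The norm of $c$ in $L^1\cap L^{4d}$ then stays bounded, and Theorem~\ref{T1.2} continues the solution indefinitely.
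\end{proof}

\subsection{Energy equation}

\begin{proposition}\label{P2.1}
Let $c$ be a nonnegative solution that belongs to $C([0,T);L^p)$ for all $1\le p<d$. Assume that $c^0$ has compact support, that $\int z\cdot c^0\,dx=0$, and that $J(c)\in L^1_{\rm loc}([0,T);L^1)$. Then $\mathcal F$ is finite and continuous on $[0,T)$, and \eqref{e1.6} holds.
\end{proposition}

\begin{proof}
Testing \eqref{e2.1} with truncations of $\langle x\rangle=(1+|x|^2)^{1/2}$ shows that $\int\langle x\rangle c_j\,dx$ is locally bounded on $[0,T)$. For $\beta<1$ close to $1$, H\"older's inequality gives
\[
\int|f|^\beta dx\le C\|f\|_1^{\beta/2}\|\langle x\rangle f\|_1^{\beta/2},
\]
so $c$ is also continuous in $L^\beta$. Since $|s\ln s|\le C(s^\beta+s^{4/3})$, the entropies $\int c_j\ln c_j\,dx$ are finite and continuous.

Next, $|\widehat E(k)|=|\widehat\rho(k)|/|k|$. The total charge is zero, so the moment bound gives $|\widehat\rho(k)|\le C|k|$, which controls the region $|k|\le1$. For $|k|\ge1$ we use that $\widehat\rho$ is continuous in time with values in $L^2$ if $d\ge3$, and in $L^4$ if $d=2$. Hence $E\in C([0,T);L^2)$.

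It remains to compute the dissipation for positive times. We have $\partial_tE=-(I-\PP)\mathcal I$, where $\mathcal I=\rho u-\sum_jD_jz_j(\nabla c_j-z_jc_jE)$. Since $\int\rho E\cdot u\,dx=\|u\|_2^2$, this gives
\begin{equation}\label{e2.5}
\frac12\frac d{dt}\|E\|_2^2=-\|u\|_2^2+\sum_{j=1}^ND_jz_j\int E\cdot(\nabla c_j-z_jc_jE)\,dx.
\end{equation}
With $\sigma_\delta(s)=\int_0^s(1+\ln(y+\delta))\,dy$ we also have
\begin{equation}\label{e2.6}
\frac d{dt}\int\sigma_\delta(c_j)\,dx=-D_j\int\frac{|\nabla c_j|^2}{c_j+\delta}\,dx+D_jz_j\int\frac{c_j}{c_j+\delta}\nabla c_j\cdot E\,dx.
\end{equation}
We integrate \eqref{e2.5} and \eqref{e2.6} over $[s,t]\subset(0,T)$ and let $\delta\to0$. Monotone convergence applies to the first two terms of \eqref{e2.6}, and dominated convergence to the last one. Adding the resulting identities and letting $s\to0$ yields \eqref{e1.6}.
\end{proof}

\section{The Radial Solution and Its Perturbations}\label{S3}

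In this section $A$ and $\ve$ are arbitrary positive numbers, $c^0$ is given by \eqref{e1.7}, and constants may depend on $A$ and $\ve$.

\subsection{The radial solution}

For a radial function $f$, Newton's theorem gives
\begin{equation}\label{e3.1}
\cE f(x)=\frac{x}{|x|^d}\int_0^{|x|}f(s)s^{d-1}ds.
\end{equation}
Writing $r=|\xi|$ and $\omega=\xi/r$, we define the self-similar profile and its field by
\[
\Theta:=e^{D_1\Delta}|\xi|^{-1},\qquad H(\xi):=h(r)\omega,\qquad h(r):=r^{1-d}\int_0^r\Theta(s)s^{d-1}ds.
\]
The function $\Theta$ is smooth, radial and positive, and $e^{tD_1\Delta}|x|^{-1}=t^{-1/2}\Theta(x/\sqrt t)$. With $g:=-\Theta'(r)$, we have
\begin{equation}\label{e3.2}
\Theta\le C\jx^{-1},\qquad |g|\le C\min\{r,r^{-2}\},\qquad 0<h\le C\quad\text{for }r>0.
\end{equation}

\begin{lemma}\label{L3.1}
There are $T_1\in(0,1]$ and a radial solution $\bar c\in C([0,T_1];L^1)$ with data $c^0$ and zero velocity, such that
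\begin{equation}\label{e3.3}
|\bar c_j(t,x)|\le\frac{C}{|x|+\sqrt t},\qquad
\Big|\bar c_j(t,x)-\delta_{j1}\frac{A}{\sqrt t}\,\Theta\Big(\frac x{\sqrt t}\Big)\Big|\le C\min\Big\{1,\frac1{|x|}\Big\}.
\end{equation}
Its electric field satisfies $|\bar E|\le C\min\{1,|x|^{1-d}\}$.
\end{lemma}

\begin{proof}
Consider the Banach space of radial $c\in C([0,T_1];L^1)$ for which
\[
\|c\|_*:=\sup_{0<t\le T_1}\big(\|c(t)\|_1+\|(|x|+\sqrt t)c(t)\|_\infty\big)<\infty.
\]
In this space we solve $c_j=e^{tD_j\Delta}c_j^0+Q_j(c,c)$, where
\[
Q_j(c,\tilde c)(t):=-D_jz_j\int_0^te^{(t-s)D_j\Delta}\div\big(c_j\,\cE(z\cdot\tilde c)\big)(s)\,ds.
\]
Since $e^{t\Delta}|x|^{-1}\le C(|x|+\sqrt t)^{-1}$, the linear term is bounded in $\|\cdot\|_*$ uniformly in $T_1$. By \eqref{e3.1}, $|\cE(z\cdot\tilde c)|\le C\|\tilde c\|_*$.

The gradient of the heat kernel at time $t$ is bounded by $Ct^{-1/2}$ times the heat kernel at time $2t$. Moreover,
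\[
e^{2(t-s)D_j\Delta}\frac1{|x|+\sqrt s}\le\min\Big\{\frac{C}{|x|+\sqrt{t-s}},\frac1{\sqrt s}\Big\}\le\frac C{|x|+\sqrt t}.
\]
It follows that
\begin{equation}\label{e3.4}
|Q(c,\tilde c)(t,x)|\le\frac{C\sqrt t}{|x|+\sqrt t}\|c\|_*\|\tilde c\|_*,\qquad\|Q(c,\tilde c)(t)\|_1\le C\sqrt t\,\|c\|_*\|\tilde c\|_*.
\end{equation}
The contraction principle gives a fixed point $\bar c$ when $T_1$ is small. The bound on $\bar E$ follows from \eqref{e3.1}. For $t>0$, the force $(z\cdot\bar c)\bar E$ is a radial vector field in $L^2$, hence a gradient, and $\PP$ annihilates it. So $\bar c$ solves the full system with $u=0$.

For the second estimate in \eqref{e3.3}, note that $|c_j^0-\delta_{j1}A|x|^{-1}|\le C\min\{1,|x|^{-1}\}$. The heat flow preserves this bound up to a constant, and $Q(\bar c,\bar c)$ obeys it by \eqref{e3.4}.
\end{proof}

\subsection{Similarity variables}

Let $\xi=x/\sqrt t$ and $\tau=\ln t$. We write
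\[
\bar c=t^{-1/2}\Gamma(\tau,\xi),\qquad\bar E=F(\tau,\xi),\qquad c=\bar c+t^{-1/2}\theta(\tau,\xi),\qquad u=t^{-1/2}U(\tau,\xi),
\]
and set $\varrho:=z\cdot\theta$. Then \eqref{e1.1} and \eqref{e1.5} for $c$ are equivalent to
\begin{align}
&\partial_\tau\theta_j=L_j\theta_j-\div\Big((\Gamma_j+\theta_j)U+e^{\tau/2}D_jz_j\big(\theta_jF+(\Gamma_j+\theta_j)\cE\varrho\big)\Big),\label{e3.5}\\
&U=\PP\big(\varrho F+(z\cdot\Gamma)\cE\varrho+\varrho\,\cE\varrho\big),\label{e3.6}
\end{align}
where
\[
L_j:=D_j\Delta+\tfrac12\,\xi\cdot\nabla+\tfrac12.
\]

By \eqref{e3.3}, $|\Gamma_j-\delta_{j1}A\Theta|\le C\min\{e^{\tau/2},\jx^{-1}\}$. We interpolate between these two bounds and use \eqref{e3.1} to obtain, for $\tau\le\ln T_1$,
\begin{equation}\label{e3.7}
\begin{aligned}
&|\Gamma|\le C\jx^{-1}, &\qquad&|\Gamma_j-\delta_{j1}A\Theta|\le Ce^{\tau/16}\jx^{-7/8},\\
&|F|\le C, &&|F-z_1AH|\le Ce^{\tau/16}\jx^{1/8}.
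\end{aligned}
\end{equation}

We will measure perturbations and fluxes, respectively, in the spaces
\[
X:=L^{4/3}\cap L^{4d},\qquad Z:=L^{4/3}\cap L^{2d},
\]
with the same notation for vector-valued functions. Note that $X\subset Z$ and $\|f\tilde f\|_Z\le C\|f\|_X\|\tilde f\|_X$. We also have
\begin{equation}\label{e3.8}
\|\cE f\|_{L^4\cap L^\infty}+\|\jx^{-1}\cE f\|_X\le C\|f\|_X.
\end{equation}
Indeed, the first term is controlled by \eqref{e2.3} and the Hardy-Littlewood-Sobolev inequality, since $\frac{4d}{3d-4}\le4$. The $L^{4d}$ norm in the second term is at most $C\|\cE f\|_\infty$. The $L^{4/3}$ norm is at most $C\|\nabla\cE f\|_{4/3}\le C\|f\|_{4/3}$, by Hardy's inequality, which applies because $4/3<d$.

In view of \eqref{e3.2} and \eqref{e3.8}, the operators
\begin{equation}\label{e3.9}
Vf:=\PP(fH+\Theta\,\cE f),\qquad Kf:=-\div(\Theta\,Vf)=-\nabla\Theta\cdot Vf
\end{equation}
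are bounded on $X$. They depend neither on $A$ nor on $\ve$. We define
\[
\cL:=\cL_0+\cB,\qquad(\cL_0\theta)_j:=L_j\theta_j,\qquad(\cB\theta)_j:=\delta_{j1}z_1A^2K(z\cdot\theta).
\]
Equations \eqref{e3.5}--\eqref{e3.6} then take the form
\begin{equation}\label{e3.10}
\partial_\tau\theta=\cL\theta-\div\mathcal R(\tau,\theta),
\end{equation}
with
\[
\mathcal R_j:=\Gamma_jU-\delta_{j1}z_1A^2\Theta\,V\varrho+\theta_jU+e^{\tau/2}D_jz_j\big(\theta_jF+(\Gamma_j+\theta_j)\cE\varrho\big).
\]

\begin{lemma}\label{L3.2}
We have $\mathcal R(\tau,0)=0$. For $\tau\le\ln T_1$ and $\|\theta\|_X,\|\tilde\theta\|_X\le1$,
\[
\|\mathcal R(\tau,\theta)-\mathcal R(\tau,\tilde\theta)\|_Z\le C\big(e^{\tau/16}+\|\theta\|_X+\|\tilde\theta\|_X\big)\|\theta-\tilde\theta\|_X.
\]
\end{lemma}

\begin{proof}
Split $U=U_1+\PP(\varrho\,\cE\varrho)$, where $U_1$ is linear in $\theta$. By \eqref{e3.7} and \eqref{e3.8}, $\|U_1\|_X\le C\|\theta\|_X$. The same estimates show that the quadratic and cubic parts of $\mathcal R$ come from multilinear maps of $X$ into $Z$ that are bounded uniformly in $\tau$. It therefore suffices to bound the linear part of $\mathcal R_j$, which is
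\[
(\Gamma_j-\delta_{j1}A\Theta)U_1+e^{\tau/2}D_jz_j(\theta_jF+\Gamma_j\cE\varrho)+\delta_{j1}A\Theta\,\PP W,
\]
where
\[
W:=\varrho(F-z_1AH)+(z\cdot\Gamma-z_1A\Theta)\cE\varrho.
\]
The first two terms are bounded in $X$ by $Ce^{\tau/16}\|\theta\|_X$.

For the third term, let $q\in\{4/3,4d\}$. Since $q/8<d$, the function $\jx^{-q/8}$ is a Muckenhoupt $A_q$ weight, so $\PP$ is bounded on $L^q(\jx^{-q/8}d\xi)$; see \cite[Chapter V]{St}. Using \eqref{e3.2}, \eqref{e3.7} and \eqref{e3.8}, we conclude that
\[
\|\Theta\,\PP W\|_X\le C\|\jx^{-1/8}W\|_X\le Ce^{\tau/16}\big(\|\varrho\|_X+\|\jx^{-1}\cE\varrho\|_X\big)\le Ce^{\tau/16}\|\theta\|_X.\qedhere
\]
\end{proof}

\section{Linear Instability}\label{S4}

In this section functions are complex valued. We regard $L_j$ as the generator of the strongly continuous semigroup on $X$ given by
\begin{equation}\label{e4.1}
e^{\tau L_j}f(\xi)=e^{\tau/2}\big(e^{(e^\tau-1)D_j\Delta}f\big)(e^{\tau/2}\xi).
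\end{equation}
This formula and \eqref{e2.2} give, for $\tau>0$,
\begin{equation}\label{e4.2}
\|e^{\tau\cL_0}\theta\|_X\le e^{\tau/2}\|\theta\|_X,\qquad\|e^{\tau\cL_0}\div G\|_X\le C\tau^{-5/8}e^{\tau}\|G\|_Z.
\end{equation}
Since $\cB$ is bounded, $\cL$ also generates a strongly continuous semigroup on $X$.

\subsection{The convective operator}

Let $\mathcal Y(\omega)=\omega_1\omega_2$, a spherical harmonic of degree two. Let $X_2$ be the closed subspace of scalar functions in $X$ of the form $f(r)\mathcal Y(\omega)$. It is invariant under dilations and under the heat flow, and hence under $e^{\tau L_1}$.

\begin{lemma}\label{L4.1}
The operator $K$ maps $X_2$ compactly into itself and has an eigenvalue $\kappa>0$ on $X_2$.
\end{lemma}

\begin{proof}
We first compute $K$ on $X_2$, and then study the resulting one-dimensional operator.
\smallskip

\noindent{\sl Step 1: Reduction to the radial variable.}
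Let $f\in C_c^\infty(0,\infty)$. The decaying solution of $\Delta\psi=f\mathcal Y$ is $\psi=-(\mathsf Gf)\mathcal Y$, where
\[
\mathsf Gf(r):=\int_0^\infty \gamma(r,s)f(s)s^{d-1}ds,\qquad\gamma(r,s):=\frac1{d+2}\frac{\min\{r,s\}^2}{\max\{r,s\}^d}.
\]
Since $\div(f\mathcal Y\omega)=r^{1-d}(r^{d-1}f)'\mathcal Y$, an integration by parts gives
\[
\PP(f\mathcal Y\omega)=f\mathcal Y\omega-\nabla(\Pi\mathcal Y),\qquad\Pi(r)=\int_0^\infty\partial_s\gamma(r,s)f(s)s^{d-1}ds.
\]
Here $\partial_s\gamma=2\gamma/s$ for $s<r$ and $\partial_s\gamma=-d\gamma/s$ for $s>r$. When we differentiate $\Pi$, the jump at $s=r$ contributes $f(r)$, while $\partial_r\partial_s\gamma=-2d\gamma/(rs)$ off the diagonal. Hence
\[
\omega\cdot\PP(f\mathcal Y\omega)=(\mathsf Pf)\mathcal Y,\qquad\mathsf Pf(r):=2d\int_0^\infty\frac{\gamma(r,s)}{rs}f(s)s^{d-1}ds.
\]
Moreover, $\cE(f\mathcal Y)=\nabla\psi$, $\PP(\Theta\nabla\psi)=-\PP(\psi\nabla\Theta)$ and $\nabla\Theta=-g\omega$. Substituting into \eqref{e3.9}, we find
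\begin{equation}\label{e4.3}
K(f\mathcal Y)=(\mathsf Kf)\mathcal Y,\qquad\mathsf K:=g\,\mathsf P\,(h-g\,\mathsf G),
\end{equation}
where $g$ and $h$ act by multiplication.
\smallskip

\noindent{\sl Step 2: Compactness.}
Both $\mathsf P$ and $r^{-2}\mathsf G$ have the form $f\mapsto\int_0^\infty k(r/s)f(s)\frac{ds}s$, with the respective kernels
\begin{equation}\label{e4.4}
k_1(y)=\frac{2d}{d+2}\min\{y,y^{-d-1}\},\qquad k_2(y)=\frac1{d+2}\min\{1,y^{-d-2}\}.
\end{equation}
Let $1<q<\infty$. The map $f\mapsto e^{d\nu/q}f(e^\nu)$ is an isometry of $\mathcal H_q:=L^q((0,\infty),r^{d-1}dr)$ onto $L^q(\R,d\nu)$. It turns these two operators into convolutions with the integrable functions $e^{d\nu/q}k_i(e^\nu)$. So they are bounded on $\mathcal H_q$. By \eqref{e3.2}, $h-g\mathsf G$ is bounded on $\mathcal H_q$ as well, and \eqref{e4.3} extends by density to all of $X_2$.

By \eqref{e3.2}, the continuous function $g(e^\nu)$ tends to zero as $\nu\to\pm\infty$. Convolution with an $L^1$ function, followed by multiplication by such a function, is compact on $L^q(\R)$. To see this, approximate both functions by elements of $C_c^\infty(\R)$ and use the Arzel\`a-Ascoli theorem. Thus $g\mathsf P$ is compact on every $\mathcal H_q$, and $K$ is compact on $X_2$.
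\smallskip

\noindent{\sl Step 3: A positive eigenvalue.}
For $q=2$, the convolution kernel of $\mathsf P$ is $\frac{2d}{d+2}e^{-(1+d/2)|\nu|}$, whose Fourier transform is strictly positive. So $\mathsf P$ is self-adjoint, positive and injective on $\mathcal H_2$, and $\mathsf P^{1/2}$ has dense range. The operator $g\mathsf P^{1/2}$ is compact, because $(g\mathsf P^{1/2})(g\mathsf P^{1/2})^*=g\mathsf Pg$ is. Consequently,
\[
\mathsf S:=\mathsf P^{1/2}(hg-g\mathsf Gg)\mathsf P^{1/2}=\mathsf P^{1/2}(h-g\mathsf G)\,g\mathsf P^{1/2}
\]
is compact and self-adjoint.

Since $\Theta$ is positive and tends to zero at infinity, $g(r_0)>0$ for some $r_0>0$. If $f$ is supported in $(r_0,r_0+\delta)$ and $\delta$ is small, then $\langle hgf,f\rangle\ge\frac12h(r_0)g(r_0)\|f\|^2$. On the other hand, $|\langle g\mathsf Ggf,f\rangle|\le C\delta\|f\|^2$, because $\gamma$ is locally bounded. Hence the quadratic form of $hg-g\mathsf Gg$ takes a positive value. By the density of the range of $\mathsf P^{1/2}$, so does that of $\mathsf S$.

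It follows that $\mathsf S\phi=\kappa\phi$ for some $\kappa>0$ and $\phi\ne0$. The function $f_*:=g\mathsf P^{1/2}\phi$ is not zero, since otherwise $\mathsf S\phi=0$. It satisfies
\[
\mathsf Kf_*=g\mathsf P^{1/2}\mathsf S\phi=\kappa f_*.
\]

\noindent{\sl Step 4: Integrability of the eigenfunction.}
By the Cauchy-Schwarz inequality, $|\mathsf Pf(r)|\le Cr^{-d/2}\|f\|_{\mathcal H_2}$. Hence $|f_*|\le Cr^{-d/2}$. By \eqref{e4.4}, the operators $\mathsf P$ and $r^{-2}\mathsf G$ preserve bounds of the form $Cr^{-\beta}$ when $0<\beta<d+1$. If $|f_*|\le Cr^{-\beta}$ for such a $\beta$, then the identity $\kappa f_*=\mathsf Kf_*$ and \eqref{e3.2} give $|f_*|\le Cr^{-\beta'}$ for every $\beta'\in[\beta-1,\beta+2]$. By iteration, $|f_*|\le C_\beta r^{-\beta}$ for all $0<\beta<d+1$. Therefore $f_*\mathcal Y\in X_2$.
\end{proof}

\subsection{Adding diffusion}

\begin{lemma}\label{L4.2}
For all sufficiently large $\mu>0$, the operator $L_1+\mu K$ has an eigenvalue on $X_2$ whose real part is at least $\mu\kappa/2$.
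\end{lemma}

\begin{proof}
We work on $X_2$. Since $K$ is compact, there is a closed disc $\mathcal D\subset\{\Re\zeta\ge\kappa/2\}$, centered at $\kappa$, such that $I-K/\zeta$ is invertible for $\zeta\in\partial\mathcal D$. For large $\mu$, the operators
\[
R_\mu(\zeta):=\mu(\mu\zeta-L_1)^{-1}=\int_0^\infty e^{-\zeta s}e^{(s/\mu)L_1}\,ds
\]
are holomorphic near $\mathcal D$ and uniformly bounded on $\mathcal D$. As $\mu\to\infty$ they converge strongly to $\zeta^{-1}I$, uniformly for $\zeta\in\mathcal D$. By the compactness of $K$,
\[
M_\mu(\zeta):=I-R_\mu(\zeta)K\longrightarrow I-K/\zeta
\]
in operator norm, uniformly on $\mathcal D$. In particular, $\|M_\mu(\zeta)^{-1}\|\le C$ on $\partial\mathcal D$ for all large $\mu$.

If $M_\mu$ were invertible throughout $\mathcal D$, the maximum principle would give $\|M_\mu(\kappa)^{-1}\|\le C$. This is impossible for large $\mu$, because $M_\mu(\kappa)(f_*\mathcal Y)\to0$. By the Fredholm alternative, there are therefore $\zeta\in\mathcal D$ and $f\ne0$ with $f=R_\mu(\zeta)Kf$. This means that $f$ belongs to the domain of $L_1$ and $(L_1+\mu K)f=\mu\zeta f$.
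\end{proof}

\subsection{Semigroup estimates}

We use the following standard fact \cite[Corollary IV.2.11]{EN}. Suppose that the growth bound $a$ of a strongly continuous semigroup is strictly larger than its essential growth bound, that is, its growth bound modulo compact operators. Then its generator has an eigenvalue with real part $a$.

\begin{proposition}\label{P4.1}
There is $A>0$, depending only on $d$, $D_1$ and $z_1$, such that $\cL$ has an eigenvalue $\lambda$ on $X$ with $a:=\Re\lambda\ge1$, and
\begin{equation}\label{e4.5}
\|e^{\tau\cL}\div G\|_X\le C\tau^{-5/8}e^{(a+1/32)\tau}\|G\|_Z\qquad\text{for all }\tau>0.
\end{equation}
\end{proposition}

\begin{proof}
On vectors of the form $(f,0,\dots,0)$, the operator $\cL$ acts as $L_1+z_1^2A^2K$. By Lemma~\ref{L4.2} we may fix $A$ so large that the growth bound $a$ of $e^{\tau\cL}$ on the whole space $X$ satisfies $a\ge1$.

We claim that
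\[
e^{\tau\cL}-e^{\tau\cL_0}=\int_0^\tau e^{(\tau-s)\cL_0}\cB\,e^{s\cL}\,ds
\]
is compact for each $\tau>0$. Since $\nabla\Theta$ vanishes at infinity, multiplication by $\nabla\Theta$ followed by the heat flow is compact on each $L^q$, and hence on $X$. By \eqref{e3.9} and \eqref{e4.1}, $e^{\delta\cL_0}\cB$ is thus compact for every $\delta>0$. Consequently, the vectors
\[
e^{(\tau-s-\delta)\cL_0}(e^{\delta\cL_0}\cB)e^{s\cL}\theta,\qquad 0\le s\le\tau-\delta,\quad\|\theta\|_X\le1,
\]
lie in a compact set, whose closed convex hull is also compact. So the integral over $(0,\tau-\delta)$ is a compact operator. The remaining part has norm $O(\delta)$, and the claim follows.

By \eqref{e4.2}, the essential growth bound of $e^{\tau\cL}$ is at most $1/2<a$. This gives the eigenvalue $\lambda$.

Finally, the identity
\begin{equation}\label{e4.6}
e^{\tau\cL}=e^{\tau\cL_0}+\int_0^\tau e^{(\tau-s)\cL}\cB\,e^{s\cL_0}\,ds
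\end{equation}
and \eqref{e4.2} show that $e^{\tau\cL}\div$ extends by density to $Z$ and satisfies \eqref{e4.5} for $\tau\le1$. For $\tau>1$ we combine this with the bound $\|e^{(\tau-1)\cL}\|\le Ce^{(a+1/64)\tau}$.
\end{proof}

\section{Construction of the Solutions}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Fix $A$, $\lambda$ and $a$ as in Proposition~\ref{P4.1}. Since $m<d$, \eqref{e1.8} allows us to choose $\ve_0$ so that $\|c^0\|_{L^1\cap L^m}\le\delta_0/2$ for all $\ve\le\ve_0$, where $\delta_0$ is given by Lemma~\ref{L2.2}. Fix such an $\ve$.
\smallskip

\noindent{\sl Step 1: Unstable trajectories.}
Let $\eta$ be an eigenvector of $\cL$ for $\lambda$, normalized so that $\|\eta\|_X=1$ and $\Re\eta\ne0$. For $\alpha\in[-1,1]$, consider the equation
\begin{equation}\label{e5.1}
\theta(\tau)=\alpha\Re(e^{\lambda\tau}\eta)-\int_{-\infty}^\tau e^{(\tau-s)\cL}\div\mathcal R(s,\theta(s))\,ds.
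\end{equation}
We solve it in the set of real valued $\theta\in C((-\infty,\tau_0];X)$ with
\[
\|\theta\|_{(a)}:=\sup_{\tau\le\tau_0}e^{-a\tau}\|\theta(\tau)\|_X\le2,
\]
where $\tau_0\le\ln(T_1/2)$. If $\theta$ and $\tilde\theta$ belong to this set, then Lemma~\ref{L3.2} and the inequality $a\ge1$ give
\[
\|\mathcal R(s,\theta(s))-\mathcal R(s,\tilde\theta(s))\|_Z\le Ce^{(a+1/16)s}\|\theta-\tilde\theta\|_{(a)}.
\]
Moreover,
\[
\int_{-\infty}^\tau(\tau-s)^{-5/8}e^{(a+1/32)(\tau-s)}e^{(a+1/16)s}\,ds=Ce^{(a+1/16)\tau}.
\]
By \eqref{e4.5}, the integral term in \eqref{e5.1} therefore has Lipschitz constant at most $Ce^{\tau_0/16}$ in the norm $\|\cdot\|_{(a)}$. It vanishes at $\theta=0$. For $\tau_0$ sufficiently negative, the contraction principle provides a solution $\theta^\alpha$, and
\[
\|\theta^\alpha(\tau)-\alpha\Re(e^{\lambda\tau}\eta)\|_X\le Ce^{(a+1/16)\tau}.
\]
Choose $\tau_n\to-\infty$ with $\tau_n\operatorname{Im}\lambda\in2\pi\mathbb Z$. Then
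\begin{equation}\label{e5.2}
e^{-a\tau_n}\theta^\alpha(\tau_n)\longrightarrow\alpha\Re\eta\quad\text{in }X.
\end{equation}
Since $\cL$ is a real operator, \eqref{e5.1} says that $\theta^\alpha$ is a mild solution of \eqref{e3.10}. Hence it satisfies \eqref{e3.5}--\eqref{e3.6} in the sense of distributions.
\smallskip

\noindent{\sl Step 2: The initial condition.}
For $0<t\le T_2:=e^{\tau_0}$, define
\[
c^\alpha:=\bar c+w,\qquad w(t,x):=t^{-1/2}\theta^\alpha(\ln t,x/\sqrt t).
\]
Then $c^\alpha$ satisfies \eqref{e1.1} and \eqref{e1.5}, and it is locally bounded in $L^{4d}$ for $t>0$. Recall that $\|\theta^\alpha\|_X+\|U\|_X\le Ct^a$ with $a\ge1$, and that $t\le1$. Undoing the scaling, we obtain
\[
\|w(t)\|_X+\|u(t)\|_X\le Ct^{a-1/2}\le C\sqrt t.
\]

By Lemma~\ref{L3.1}, $\bar c$ is continuous in $L^1$ and bounded in every $L^p$ with $p<d$. By interpolation it is continuous in these spaces. So $c^\alpha$ is bounded in $L^{4/3}$, and $c^\alpha(t)\to c^0$ in $L^{4/3}$ as $t\to0$. The fields $u$ and $E=\bar E+\cE(z\cdot w)$ are bounded in $L^4$, by Lemma~\ref{L3.1} and \eqref{e3.8}. Therefore
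\begin{equation}\label{e5.3}
J(c^\alpha)\in L^\infty(0,T_2;L^1).
\end{equation}
Uniqueness for the heat equation now shows that $c^\alpha$ satisfies \eqref{e2.4}, whence $c^\alpha\in C([0,T_2];L^1)$. Thus $c^\alpha$ is a solution with data $c^0$. It is bounded in $L^p$ for every $p<d$, and so, by interpolation, it is continuous in these spaces. By Lemma~\ref{L2.1} it is nonnegative, and smooth for $t>0$.
\smallskip

\noindent{\sl Step 3: Global existence and energy equality.}
By continuity, $\|c^\alpha(t_0)\|_{L^1\cap L^m}\le\delta_0$ for small $t_0>0$. Lemma~\ref{L2.2} extends $c^\alpha$ to $[0,\infty)$, and property (1) follows from Step 2 and Lemma~\ref{L2.1}. In view of \eqref{e1.8} and \eqref{e5.3}, Proposition~\ref{P2.1} gives property (2). Property (3) follows from \eqref{e5.2}, since $\Re\eta\ne0$.
\smallskip

\noindent{\sl Step 4: The velocity.}
For $\alpha=0$ the fixed point of \eqref{e5.1} is zero, so the solution coincides with $\bar c$ on $[0,T_2]$. The system is invariant under orthogonal transformations, so Theorem~\ref{T1.2} shows that the solution remains radial afterwards. Its velocity is therefore zero for all time.

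Now let $\alpha\neq0$, and suppose that $U=0$ for all $\tau\le\tau_1$, with some $\tau_1\le\tau_0$. Then \eqref{e3.5} reads $\partial_\tau\theta^\alpha=\cL_0\theta^\alpha-\div G$, where $\|G(\tau)\|_Z\le Ce^{(a+1/2)\tau}$ by \eqref{e3.7} and \eqref{e3.8}. Duhamel's formula and \eqref{e4.2} give, for $\tau'<\tau\le\tau_1$,
\[
\|\theta^\alpha(\tau)\|_X\le2e^{(\tau-\tau')/2}e^{a\tau'}+C\int_{\tau'}^\tau(\tau-s)^{-5/8}e^{\tau-s}e^{(a+1/2)s}\,ds.
\]
Letting $\tau'\to-\infty$ and using $a\ge1$, we obtain $\|\theta^\alpha(\tau)\|_X\le Ce^{(a+1/2)\tau}$. This contradicts \eqref{e5.2}, and property (4) is proved.
\end{proof}

\end{document}
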